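\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{On the maximal deviation of kernel estimators of the spectral density of functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit distribution of the largest error, over a whole interval of frequencies, of the lag--window estimator of the spectral density operator of a stationary functional time series. The limit is Gumbel, and its centering can be estimated from the data. The observations form a Bernoulli shift with four moments, whose approximation coefficients need only decay slightly faster than $m^{-1/2}$. No rate of decay is imposed on the eigenvalues, and the bandwidth may be any sequence $h\to\infty$ with $h(\log h)^3=o(N)$. Neither the number of moments nor the exponent $3$ can be lowered. We obtain asymptotically exact confidence bands, simultaneous in the frequency, for the operator, its eigenvalues and its eigenprojections.
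\end{abstract}

\noindent{\it Keywords:} functional time series, spectral density operator, Gumbel distribution, simultaneous confidence bands, dynamic principal components

\section{Introduction}

The spectral density of a time series is rarely needed at one prescribed frequency only. Periodicities are found by scanning the whole estimated curve, and the filters of dynamic principal component analysis are integrals over all frequencies, see Brillinger (2001). Error statements for such procedures have to hold at all frequencies at once, and so they call for the distribution of the largest error of the estimator.

The same is true when the observations are curves. Let $\{X_t\}$ be a stationary sequence in a real separable Hilbert space $H$, for example $L^2[0,1]$, and write $x\otimes y=\langle\cdot,y\rangle x$. The operator
$$
F(\omega)=\sum_{k=-\infty}^\infty \gamma_ke^{-\ii k\omega},\qquad \gamma_k=E(X_k-EX_0)\otimes(X_0-EX_0),
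$$
acts on the complexification of $H$. It is $2\pi$ times the spectral density operator, $F(0)$ is the long run covariance operator, and the eigenfunctions of $F(\omega)$ define the dynamic functional principal components of H\"ormann et al (2015). Its lag--window estimator, with kernel $K$ and bandwidth $h$, is
$$
\hat F_N(\omega)=\frac1N\sum_{s,t=1}^NK\Big(\frac{t-s}h\Big)e^{-\ii(t-s)\omega}(X_t-\bar X_N)\otimes(X_s-\bar X_N).
$$

The known limit laws for $\hat F_N$ concern fixed frequencies. Panaretos and Tavakoli (2013) proved asymptotic normality of smoothed periodogram operators under cumulant conditions. Berkes, Horv\'ath and Rice (2016) treated $\hat F_N(0)$ and its eigenelements for Bernoulli shifts, and left the joint behavior in $\omega$ aside. Van Delft (2020) obtained joint normality at finitely many frequencies under four moments and summable dependence coefficients. Uniformly in $\omega$ there are deviation bounds, see Li et al (2025). Cerovecki et al (2020) found the limit law of the maximum of the unsmoothed periodogram, which is the squared norm of a linear statistic. To our knowledge, no limit law has been available for the maximal error of a consistent estimator of $F$ in infinite dimensions.

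For scalar series the problem goes back to Woodroofe and Van Ness (1967), who considered linear processes and the grid of frequencies $\pi j/h$; for Gaussian sequences see also Rudzkis (1993). Liu and Wu (2010) proved the Gumbel law on this grid for Bernoulli shifts. They take $h$ between two powers of $N$, and require either geometric decay of the dependence, or polynomial decay at a rate tied to the moments and the bandwidth. Wu and Zaffaroni (2018) extended this to the entries of a spectral matrix. Kreiss et al (2024) gave a Gaussian approximation, with a rate, over all Fourier frequencies. They assume more than sixteen moments and physical dependence coefficients of order $k^{-a}$ with $a>3$.

Here we determine the limit law of the supremum over the continuum of frequencies in an arbitrary separable Hilbert space. For instance, if the eigenvalues of $F(\omega)$ satisfy $\lambda_1(\omega)>\lambda_2(\omega)$ on $[0,\pi]$, then, in the Hilbert--Schmidt norm,
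\begin{equation}\label{intro}
P\bigg\{\frac N{\kappa h}\sup_{0\le\omega\le\pi}\frac{\|\hat F_N(\omega)-E\hat F_N(\omega)\|^2}{\lambda_1^2(\omega)}\le 2\log\Big(\frac{\varrho h}{\pi}\int_0^\pi D(\omega)d\omega\Big)+2y\bigg\}\to e^{-e^{-y}}.
\end{equation}
The constants $\kappa$ and $\varrho$ depend only on $K$, and the spectrum enters through the Fredholm determinant
\begin{equation}\label{det}
D(\omega)=\prod_{(i,j)\ne(1,1)}\Big(1-\frac{\lambda_i(\omega)\lambda_j(\omega)}{\lambda_1^2(\omega)}\Big)^{-1/2}.
\end{equation}
The general theorem needs no eigenvalue gap. Our assumptions on the process are weaker than those used by Berkes et al (2016) at the single frequency zero, and the result is new even for scalar series. Unlike Kreiss et al (2024), we do not give a rate of convergence.

The proof draws on several known ideas. These are the replacement of variables in multilinear forms (Rotar' (1979)), the smooth maximum (Chernozhukov et al (2013)), a randomized order of replacement (Deng and Zhang (2020)), and sojourn times (Berman (1982)). The Gaussian estimates are uniform versions of results of the kind found in Zolotarev (1961), Albin (1992) and Piterbarg (1994). The weak assumptions are made possible by two further steps. One is a maximal inequality for quadratic forms that has the right logarithmic factor under four moments. The other is to enclose the maximum between two smooth functionals, which allows the smoothing parameter to be barely larger than $(\log h)^{1/2}$.

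Section \ref{main} contains the assumptions, the limit theorem, the confidence bands and the optimality statements. Dynamic principal components are treated in Section \ref{pca}, and all proofs are given in Section \ref{proofs}.

\section{Assumptions and main results}\label{main}

We write $\|\cdot\|$ for the norm of a vector and for the Hilbert--Schmidt norm of an operator, $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|_\infty$ for the operator norm. We suppose that
\begin{equation}\label{a1}
X_t=g(\epsilon_t,\epsilon_{t-1},\ldots)\ \text{ with $g$ measurable and $\epsilon_t$ iid},\qquad E\|X_0\|^4<\infty.
\end{equation}
Let $X_{0,m}$ be obtained from $X_0$ by replacing $\epsilon_{-m},\epsilon_{-m-1},\ldots$ with independent copies, and put $c_m=(E\|X_0-X_{0,m}\|^4)^{1/4}$. The dependence condition is
\begin{equation}\label{a2}
\sum_{k\ge m}k^{-1/2}c_k=o(1/\log m),\qquad m\to\infty .
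\end{equation}
It holds if $c_m=O(m^{-1/2}(\log m)^{-a})$ with $a>2$. It also holds if $\sum c_m<\infty$, which is the $L^4$--$m$--approximability of H\"ormann and Kokoszka (2010) and is implied by the assumptions of Berkes et al (2016). If $\delta_k$ are the $L^4$ physical dependence coefficients of Wu (2005), then $c_m^2\le C\sum_{k\ge m}\delta_k^2$ by Burkholder's inequality, so $\delta_k=O(k^{-a})$ with any $a>1$ suffices.

The kernel and the integer valued bandwidth satisfy
\begin{equation}\label{a3}
K \text{ is even and Lipschitz on }\mathbb R,\qquad K(0)=1,\qquad K(u)=0\text{ for }|u|\ge1,
\end{equation}
\begin{equation}\label{a4}
h=h(N)\to\infty,\qquad h(\log h)^3/N\to0 .
\end{equation}
We put $\kappa=\int K^2(u)du$ and $\varrho^2=\kappa^{-1}\int u^2K^2(u)du$.

To treat $F$ and its eigenelements together, we allow a linear transformation of the error. Call a function {\it log--continuous} if its modulus of continuity is $o(1/\log(1/\delta))$ as $\delta\to0$. We shall see that $F$ has this property. Let $\HH$ be the real Hilbert space of self--adjoint Hilbert--Schmidt operators on the complexification of $H$. Let $I\subset[0,\pi]$ be a closed interval of length $|I|>0$, and let $A_\omega$, $\omega\in I$, be bounded linear maps from $\HH$ to a real separable Hilbert space. Denote by $\mathcal Z_\omega$ the centered Gaussian element of $\HH$ with covariance operator $B\mapsto F(\omega)BF(\omega)$, and by $\sigma^2(\omega)$ the largest eigenvalue of the covariance operator of $A_\omega\mathcal Z_\omega$. We require that
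\begin{equation}\label{a5}
\omega\mapsto A_\omega\text{ is log--continuous in }\|\cdot\|_\infty,\qquad \sigma(\omega)>0\text{ on }I.
\end{equation}
Our statistic is
$$
T_N=\frac{N}{\kappa h}\sup_{\omega\in I}\frac{\|A_\omega(\hat F_N(\omega)-E\hat F_N(\omega))\|^2}{\sigma^2(\omega)} .
$$
Let $\Psi_\omega(x)=P\{\|A_\omega\mathcal Z_\omega\|^2>\sigma^2(\omega)x\}$, which is the tail of a weighted sum of chi--square variables. For large $N$ define $b_N$ as the solution of
\begin{equation}\label{bN}
\varrho h\Big(\frac{\log h}{\pi}\Big)^{1/2}\int_I\Psi_\omega(b_N)\,d\omega=1 .
\end{equation}

\begin{theorem}\label{th1}
If \eqref{a1}--\eqref{a5} hold, then $b_N/\log h\to2$ and, for all real $y$,
\begin{equation}\label{gumbel}
P\{T_N\le b_N+2y\}\to\exp(-e^{-y}).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that, for every $\omega\in I$, the eigenvalues of the covariance operator of $A_\omega\mathcal Z_\omega/\sigma(\omega)$ satisfy $1=\mu_1=\dots=\mu_d>\mu_{d+1}(\omega)\ge\cdots$ with the same $d$. Then
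$$
b_N=2\log h+(d-1)\log\log h+2\log\bigg(\frac{\varrho}{\sqrt\pi\,\Gamma(d/2)}\int_I\prod_{i>d}(1-\mu_i(\omega))^{-1/2}d\omega\bigg)+o(1).
$$
\end{corollary}

If $A_\omega$ is the identity, the covariance operator of $\mathcal Z_\omega$ has the eigenvalues $\lambda_i(\omega)\lambda_j(\omega)$, $i,j\ge1$. Thus $\sigma=\lambda_1$, condition \eqref{a5} only asks that $F(\omega)\ne0$ on $I$, and Corollary \ref{cor} gives \eqref{intro}--\eqref{det}. For a scalar series and $I=[0,\pi]$ the centering is $2\log(\varrho h)$.

The unknown quantities can be estimated without further conditions on the process. Since $\hat F_N(\omega)$ may have negative eigenvalues, we use its positive part $\hat F_N^+(\omega)$. Given estimators $\hat A_\omega$, compute $\hat\sigma$ and $\hat b_N$ from $\hat A$ and $\hat F_N^+$ in the way that $\sigma$ and $b_N$ are computed from $A$ and $F$.

\begin{theorem}\label{th2}
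If \eqref{a1}--\eqref{a5} hold and $\sup_I\|\hat A_\omega-A_\omega\|_\infty=o_P(1/\log h)$, then $\hat b_N-b_N\to0$ in probability, and \eqref{gumbel} remains true when $A,\sigma,b_N$ are replaced with $\hat A,\hat\sigma,\hat b_N$.
\end{theorem}

\subsection{Bias, confidence bands, and optimality of the assumptions}

We may replace $E\hat F_N$ with $F$ in these results as soon as
\begin{equation}\label{bias}
\sup_{\omega\in I}\|E\hat F_N(\omega)-F(\omega)\|=o\big((h/(N\log h))^{1/2}\big).
\end{equation}
If $|1-K(u)|\le C|u|^q$ and $\sum|k|^q\|\gamma_k\|<\infty$, then by \eqref{mean} and \eqref{EQ} below the bias is $O(h^{-q}+h(\log h)^{1/2}/N)$. In this case \eqref{bias} follows from \eqref{a4} and $N\log h/h^{2q+1}\to0$.

Under \eqref{a1}--\eqref{a4} and \eqref{bias}, if $F$ does not vanish on $I$ and $y_\alpha=-\log(-\log(1-\alpha))$, Theorem \ref{th2} gives
$$
P\Big\{\|\hat F_N(\omega)-F(\omega)\|\le\hat\lambda_1(\omega)\big(\kappa h(\hat b_N+2y_\alpha)/N\big)^{1/2}\ \text{ for all }\omega\in I\Big\}\to1-\alpha .
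$$
The width of this band depends only on the eigenvalues $\hat\lambda_i(\omega)$ of $\hat F_N^+(\omega)$. No resampling, dimension reduction or estimation of fourth order cumulants is involved.

The conditions on the moments and on the bandwidth cannot be improved, even for independent scalar observations.

\begin{theorem}\label{th3}
Let $H=\mathbb R$, let $I=[0,\pi]$, let $A_\omega$ be the identity, and assume \eqref{a3}.

(i) Let the $X_t$ be iid with finite positive variance. If \eqref{gumbel} holds for every $h$ satisfying \eqref{a4}, then $EX_0^4<\infty$.

(ii) Let the $X_t$ be iid standard normal, $K(u)=(1-|u|)_+$, and $N/h\asymp(\log h)^a$ with $2<a<3$. Then $T_N-b_N\to\infty$ in probability.
\end{theorem}

Condition \eqref{a2} is optimal up to a logarithmic factor. Indeed, the Gaussian linear process with coefficients $1/(k\log k)$ has $c_m\asymp m^{-1/2}(\log m)^{-1}$ and an unbounded spectral density. We do not know the exact power of the logarithm.

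\section{Application to the limit distribution of dynamic functional principal components}\label{pca}

Let $\Pi_k(\omega)$ and $\hat\Pi_k(\omega)$ be the projections on the $k$th eigenfunctions of $F(\omega)$ and $\hat F_N^+(\omega)$. We use projections because a complex eigenfunction is determined only up to a factor of modulus one. Assume that for some $p\ge1$
\begin{equation}\label{gap}
\lambda_1(\omega)>\dots>\lambda_p(\omega)>\lambda_{p+1}(\omega)\ge0\quad\text{for all }\omega\in I.
\end{equation}

\begin{theorem}\label{th4}
Suppose that \eqref{a1}--\eqref{a4}, \eqref{bias} and \eqref{gap} hold.

(i) Relation \eqref{gumbel} holds with
$$
T_N=\frac N{\kappa h}\sup_{\omega\in I}\sum_{k=1}^p\Big(\frac{\hat\lambda_k(\omega)}{\lambda_k(\omega)}-1\Big)^2,\qquad
b_N=2\log h+(p-1)\log\log h+2\log\frac{\varrho|I|}{\sqrt\pi\,\Gamma(p/2)} .
$$

(ii) Let $k\le p$ and $\lambda_2>0$ on $I$. Put $\mu_{kj}=\lambda_k\lambda_j/(\lambda_k-\lambda_j)^2$ and $\sigma_k^2=\max_{j\ne k}\mu_{kj}$. Define $b_N$ by \eqref{bN} with $\Psi_\omega(x)=P\{\sum_{j\ne k}\mu_{kj}(\omega)\chi_j>\sigma_k^2(\omega)x\}$, where the $\chi_j$ are independent chi--square variables with two degrees of freedom. Then \eqref{gumbel} holds with
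$$
T_N=\frac N{\kappa h}\sup_{\omega\in I}\frac{\|\hat\Pi_k(\omega)-\Pi_k(\omega)\|^2}{\sigma_k^2(\omega)} .
$$
This remains true if $\sigma_k$ and $b_N$ are computed from the $\hat\lambda_j$.
\end{theorem}

The critical values in (i) do not depend on the process, so (i) gives a joint confidence region for the $p$ leading eigenvalue curves. For unit eigenfunctions $v_k,\hat v_k$ we have $\|\hat\Pi_k-\Pi_k\|^2=2(1-|\langle\hat v_k,v_k\rangle|^2)$. Hence (ii) bounds the angle between the estimated and the true component at all frequencies simultaneously.

\section{Proofs of Theorems \ref{th1}--\ref{th4}}\label{proofs}

The maximum is of order $(\log h)^{1/2}$ and fluctuates on the scale $(\log h)^{-1/2}$, so every approximation must be finer than this scale. Subsection \ref{s1} provides the inequalities that allow us to pass to an $m$--dependent sequence. Subsection \ref{s2} deals with the extremes of stationary Gaussian processes in a Hilbert space. In Subsection \ref{s3} we replace the observations with a Gaussian sequence, and then replace the resulting quadratic form with a Gaussian process in $\omega$. The theorems are deduced in Subsections \ref{s4} and \ref{s5}.

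We may take $EX_0=0$. Throughout,
$$
\ell=\log h,\qquad n=N/h,\qquad \nu_p(U)=(E\|U\|^p)^{1/p},
$$
so that \eqref{a4} says $\ell^3/n\to0$. The sample size is always large, and $C,c$ are positive constants not depending on it.

\subsection{Approximation with $m$--dependent sequences}\label{s1}

An {\it array} is a family $x=(x_g)_{g\in\G}$ of elements of a Hilbert space, indexed by a finite set. We write $|x|=\max_g\|x_g\|$ and $L=\log(2+\#\G)$. A Hilbert space valued trigonometric polynomial $T$ of degree at most $k$ satisfies Bernstein's inequality $\sup\|T'\|\le k\sup\|T\|$. Hence $\sup\|T\|$ is at most twice its maximum over $O(k)$ equally spaced points. We use this to pass from suprema to arrays without further comment.

\begin{lemma}\label{basic}
(a) Let the array $T$ be a function of finitely many independent variables. Let $T^{(i)}$ result from replacing the $i$th of them with an independent copy, and put $v_p^2=\sum_i\nu_p(|T-T^{(i)}|)^2$. Then
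$$
\nu_2(|T-ET|)\le C\sqrt L\,v_2,\qquad \nu_4\big((|T-ET|-C\sqrt L\,v_4)_+\big)\le Cv_4 .
$$
(b) For independent arrays $T_i$, $\ E|\sum_i(T_i-ET_i)|\le C\sqrt L\,E\max_g(\sum_i\|T_{i,g}\|^2)^{1/2}$.

\noindent(c) For independent arrays $T_i$ with entries in $[0,M]$, $\ E|\sum_iT_i|\le 2|\sum_iET_i|+ML$.

\noindent(d) For a centered Gaussian array, $\nu_2(|T|)\le C\sqrt L\max_g\nu_2(T_g)$.
\end{lemma}

\begin{proof}
For $q=2L$, the norm $\|x\|_{(q)}=(\sum_g\|x_g\|^q)^{1/q}$ lies between $|x|$ and $2|x|$. Martingale differences $d_i$ satisfy $E\|\sum d_i\|_{(q)}^2\le(q-1)\sum E\|d_i\|_{(q)}^2$; see Pinelis (1994, Section 2), and recall that a Hilbert space embeds isometrically in $L^q$. The $i$th martingale difference of $T$ is a conditional expectation of $T-T^{(i)}$, which gives the first bound in (a). Burkholder's inequality, applied to the real variable $Y=|T-ET|$, gives $\nu_4(Y-EY)\le Cv_4$, and the second bound follows.

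Parts (b) and (d) follow from the subgaussian concentration of norms of Rademacher and Gaussian sums (Ledoux and Talagrand (1991), Chapters 3 and 4), after symmetrization in (b). Part (c) follows from $Ee^{Y/M}\le\exp(2EY/M)$ for $0\le Y\le M$.
\end{proof}

We say that a centered sequence $U_t=u(\epsilon_t,\dots,\epsilon_{t-M+1})$ has {\it range} $M$, and put $\theta(U)=M^{1/2}\nu_4(U_0)$. For a general sequence, let $\Theta(U)$ be the infimum of $\sum_j\theta(U^j)$ over all decompositions $U=\sum_jU^j$ into sequences of finite range.

Let $X_t^m=E(X_t\mid\epsilon_t,\dots,\epsilon_{t-m+1})$, so that $\nu_4(X_0-X_0^m)\le c_m$. For every $k\le2^{j-1}$, the sequence $R^j=X^{2^j}-X^{2^{j-1}}$ is a difference of two conditional expectations of $X-X^k$, whence $\nu_4(R_0^j)\le2c_k$. Thus $\theta(R^j)\le C\sum_{2^{j-2}<k\le2^{j-1}}k^{-1/2}c_k$. From now on $m$ is a power of $2$, and \eqref{a2} yields
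\begin{equation}\label{Theta}
\Theta(X)+\Theta(X^m)\le C,\qquad\Theta(X-X^m)=o(1/\log m).
\end{equation}

\begin{lemma}\label{linear}
Let $U$ have range $M$, let $B$ be an interval of $k$ integers, and let $S_g=\sum_{t\in B}a_t(g)U_t$ with $|a_t(g)|\le1$. Put $\varsigma^2=k\min(k,M)\nu_4(U_0)^2\le k\theta(U)^2$. Then
$$
\nu_4(S_g)\le C\varsigma,\qquad\nu_4\big((|S|-C\sqrt L\,\varsigma)_+\big)\le C\varsigma .
$$
\end{lemma}

\begin{proof}
For $M\ge k$ use the triangle inequality. Otherwise group the innovations into blocks of length $M$. At most $Ck/M$ blocks matter, and each affects at most $2M$ terms. So $v_4\le C\varsigma$ in Lemma \ref{basic}(a).
\end{proof}

Put $a_{ts}(\omega)=K((t-s)/h)e^{-\ii(t-s)\omega}$ and $Q^{U,V}(\omega)=\sum_{s,t=1}^Na_{ts}(\omega)U_t\otimes V_s$.

\begin{lemma}\label{quad}
If $h\ell^3\le N$, then
$$
E\sup_\omega\|Q^{U,V}-EQ^{U,V}\|\le C(Nh\ell)^{1/2}\Theta(U)\Theta(V),\qquad E\sup_\omega\|Q^{U,V}\|_1\le CN\Theta(U)\Theta(V).
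$$
\end{lemma}

\begin{proof}
By bilinearity and symmetry we may assume that $U$ and $V$ have ranges $M\ge M'$. Cut $\{1,\dots,N\}$ into consecutive intervals $B_i$ of length $h$, the last possibly shorter. Put
$$
S_i^U(\omega)=\sum_{t\in B_i}U_te^{-\ii t\omega},\qquad \Delta^U=\sup_\omega\sum_i\|S_i^U(\omega)\|^4,\qquad\varsigma_U^2=h\min(h,M)\nu_4(U_0)^2,
$$
and define the same quantities for $V$. We first show that
\begin{equation}\label{fourth}
E\Delta^U\le Cn\varsigma_U^4 .
\end{equation}
For $M\ge h$ this follows from the triangle inequality. Let $M<h$. The sum in $\Delta^U$ is a trigonometric polynomial of degree at most $2h$, so we may restrict $\omega$ to $O(h)$ points. With $\tau=C\sqrt\ell\,\varsigma_U$,
$$
\|S_i^U(\omega)\|^4\le8\min(\|S_i^U(\omega)\|,\tau)^4+8(|S_i^U|-\tau)_+^4 .
$$
By Lemma \ref{linear}, the last terms contribute at most $Cn\varsigma_U^4$ to $E\Delta^U$. The $S_i^U$ with $i$ of a fixed parity are independent. So by Lemma \ref{basic}(c) the first terms contribute at most $C(n\varsigma_U^4+\ell\tau^4)\le C(n+\ell^3)\varsigma_U^4$. This proves \eqref{fourth}.

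Since $K$ and $K'$ are square integrable, $K(u)=\int W(x)e^{\ii ux}dx$ with $\int|W|<\infty$. Write $Q^{U,V}=\sum_{|i-j|\le1}Q_{ij}$, where $Q_{ij}$ is the sum over $t\in B_i$, $s\in B_j$. Then
\begin{equation}\label{fourier}
Q_{ij}(\omega)=\int W(x)\,S_i^U(\omega-x/h)\otimes S_j^V(\omega-x/h)\,dx .
\end{equation}
By the Cauchy--Schwarz inequality, $\sup_\omega\sum_{|i-j|\le1}\|Q_{ij}\|_1^2\le C(\Delta^U\Delta^V)^{1/2}$, and so
\begin{equation}\label{square}
E\sup_\omega\Big(\sum_{|i-j|\le1}\|Q_{ij}(\omega)\|_1^2\Big)^{1/2}\le Cn^{1/2}\varsigma_U\varsigma_V .
\end{equation}
There are $O(n)$ terms, and $\varsigma_U\varsigma_V\le h\theta(U)\theta(V)$, so the second assertion follows.

For the first assertion, let $k=\lceil M/h\rceil$ and add up the $Q_{ij}$ that have a common value of $\lfloor i/k\rfloor$. Each of these sums has at most $3k$ terms, and the sums fall into four classes, each consisting of independent variables. Lemma \ref{basic}(b) and \eqref{square} give the bound $C(\ell kn)^{1/2}\varsigma_U\varsigma_V$. Finally $k\min(h,M)\le2M$, so $k^{1/2}\varsigma_U\varsigma_V\le 2h\theta(U)\theta(V)$.
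\end{proof}

The sample mean is harmless. Lemma \ref{linear} and \eqref{Theta} give $\nu_4(\bar X_N)\le CN^{-1/2}$ and $\nu_4(\sup_\omega\|\sum_t(\sum_sa_{ts})X_t\|)\le Ch(N\ell)^{1/2}$. Also $|\sum a_{ts}|\le CNh$. Hence
\begin{equation}\label{mean}
E\sup_\omega\|\hat F_N-N^{-1}Q^{X,X}\|_1\le C\ell^{1/2}/n .
\end{equation}
Put $Z_N=(n/\kappa)^{1/2}(\hat F_N-E\hat F_N)$ and $Z^V=(\kappa Nh)^{-1/2}(Q^{V,V}-EQ^{V,V})$. Since $Q^{X,X}-Q^{X^m,X^m}=Q^{X-X^m,X}+Q^{X^m,X-X^m}$, Lemma \ref{quad}, \eqref{Theta} and \eqref{mean} show that, whenever $\log m\asymp\ell$,
\begin{equation}\label{mdep}
\sup_\omega\|Z_N\|=O_P(\ell^{1/2}),\qquad\sup_\omega\|Z_N-Z^{X^m}\|=o_P(\ell^{-1/2}).
\end{equation}

Let $\gamma_k^m$ and $F_m$ be the analogues of $\gamma_k$ and $F$ for the sequence $X^m$.

\begin{lemma}\label{spec}
We have $\sum_k\|\gamma_k\|_1<\infty$ and
$$
\sum_k\|\gamma_k-\gamma_k^m\|_1+\sup_\omega\|F^{1/2}-F_m^{1/2}\|=o(1/\log m).
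$$
Moreover, $F^{1/2}$ is log--continuous in $\|\cdot\|$, and $\sup_\omega\|E\hat F_N-F\|_1=o(1/\ell)$.
\end{lemma}

\begin{proof}
Let $d_k^U=E(U_k\mid\epsilon_0,\epsilon_{-1},\ldots)-E(U_k\mid\epsilon_{-1},\epsilon_{-2},\ldots)$. If $U$ has range $M$, then $d_k^U=0$ unless $0\le k<M$, and $\sum_k\nu_2(d_k^U)^2=\nu_2(U_0)^2$. Therefore $\sum_k\nu_2(d_k^U)\le\Theta(U)$ for every $U$. Since $\gamma_k=\sum_iE\,d^X_{i+k}\otimes d_i^X$, the claims about $\gamma_k$ follow from \eqref{Theta}.

With $\mathcal D(\omega)=\sum_kd_k^Xe^{-\ii k\omega}$ we have $F=E\,\mathcal D\otimes\mathcal D=SS^*$, where the operator $Sz=E(z\mathcal D)$ on $L^2(P)$ has $\|S\|=\nu_2(\mathcal D)$. Araki and Yamagami (1981) proved that
$$
\|(SS^*)^{1/2}-(S'S'^*)^{1/2}\|\le\sqrt2\,\|S-S'\|
$$
for Hilbert--Schmidt operators. This gives $\|F^{1/2}-F_m^{1/2}\|\le\sqrt2\,\Theta(X-X^m)$ and
$$
\|F^{1/2}(\omega)-F^{1/2}(\omega')\|\le C\Theta(X-X^m)+Cm|\omega-\omega'| .
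$$
Taking $m\asymp|\omega-\omega'|^{-1/2}$ proves the log--continuity. Finally,
\begin{equation}\label{EQ}
N^{-1}EQ^{X,X}(\omega)=\sum_{|k|\le h}(1-|k|/N)K(k/h)\gamma_ke^{-\ii k\omega},
\end{equation}
which differs from $F(\omega)$ in trace norm by at most $Cm/h+C\sum_k\|\gamma_k-\gamma_k^m\|_1$. Take $m\asymp h^{1/2}$ and use \eqref{mean}.
\end{proof}

\subsection{Extremes of Gaussian processes in a Hilbert space}\label{s2}

Let $\mathcal S$ be the class of covariance operators with largest eigenvalue $1$ and trace at most a fixed $C_0$. For $\Sigma\in\mathcal S$ with eigenvalues $\mu_1\ge\mu_2\ge\cdots$, put $\Psi_\Sigma(x)=P\{\sum\mu_i\mathcal N_i^2>x\}$, where the $\mathcal N_i$ are iid standard normal.

\begin{lemma}\label{tail}
The following statements hold uniformly over $\mathcal S$.

\noindent(a) $P\{\mathcal N_1^2>x\}\le\Psi_\Sigma(x)\le C_\eps e^{-(1-\eps)x/2}$ for $x\ge0$ and $0<\eps<1$.

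\noindent(b) $\Psi_\Sigma(x+2y)/\Psi_\Sigma(x)\to e^{-y}$ as $x\to\infty$, locally uniformly in $y$.

\noindent(c) $\Psi_\Sigma(x+z)\le C\Psi_\Sigma(x)e^{-z/2+|z|/8}$ for $x\ge0$ and all real $z$.

\noindent(d) If $x\to\infty$, $x\|\Sigma-\Sigma'\|_\infty\to0$ and $\|\Sigma-\Sigma'\|_1\to0$, then $\Psi_{\Sigma'}(x)/\Psi_\Sigma(x)\to1$.
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff's bound. Fix an integer $k\ge2C_0$, so that $\mu_i\le1/2$ for $i>k$. Write $\sum\mu_i\mathcal N_i^2=a\chi+R$, where $\chi=\sum_{i\le k}\mathcal N_i^2$ and $R=\sum_{i>k}\mu_i\mathcal N_i^2$. The variables $a\in(0,1]$, $\chi$ and $R$ are independent, and $Ee^{3R/4}\le C$.

By Chernoff's bound and (a), the event $\{a\le1-\eps\}\cup\{R>x-\sqrt x\}$ contributes $o(\Psi_\Sigma(x))$ to both $\Psi_\Sigma(x)$ and $\Psi_\Sigma(x+2y)$. Off this event, $w=(x-R)/a\ge\sqrt x$, and hence $P\{\chi>w+2y/a\}/P\{\chi>w\}=e^{-y/a}(1+o(1))$ given $a$ and $R$. Letting $\eps\to0$ proves (b). Iterating (b), and using (a) for bounded arguments, gives (c).

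For (d), define $a'$ and $R'$ from the eigenvalues $\mu_i'$ of $\Sigma'$ and the same $\mathcal N_i$. The inequalities of Weyl and Lidskii give $\max|\mu_i-\mu_i'|=o(1/x)$ and $\sum|\mu_i-\mu_i'|=o(1)$. So $|a-a'|\chi\le\eps$ on $\{\chi\le2x\}$, and $E|R-R'|\to0$. Thus
$$
\Psi_{\Sigma'}(x)\le P\{\chi>2x\}+\Psi_\Sigma(x-2\eps)+E\big[\Psi_\Sigma(x-\eps-R');\,|R-R'|>\eps\big].
$$
The first term is $o(\Psi_\Sigma(x))$ by (a). By (c), the third is at most $C\Psi_\Sigma(x)E[e^{5R'/8};|R-R'|>\eps]=o(\Psi_\Sigma(x))$. Now use (b), let $\eps\to0$, and exchange $\Sigma$ and $\Sigma'$.
\end{proof}

Let $r_h(t)=\sum_kK^2(k/h)\cos(kt/h)/\sum_kK^2(k/h)$. Then $\varrho_h^2=-r_h''(0)\to\varrho^2$. Uniformly for $|t|\le\ell^5$, $r_h(t)$ converges to $\kappa^{-1}\int K^2(u)\cos(ut)du$, which is the characteristic function of a density. Consequently
\begin{equation}\label{corr}
1-|r_h(t)|\ge c\min(t^2,1),\qquad|t|\le\ell^5 .
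\end{equation}

\begin{lemma}\label{exc}
Let $G(t)$ be a centered Gaussian process with covariance $r_h(t-s)\Sigma$, and let $x/\ell\to2$. Uniformly in $\Sigma\in\mathcal S$ and $1\le\Lambda\le\ell^5$,
$$
P\Big\{\sup_{0\le t\le\Lambda}\|G(t)\|^2>x\Big\}=(1+o(1))\,\Lambda\varrho\Big(\frac x{2\pi}\Big)^{1/2}\Psi_\Sigma(x).
$$
\end{lemma}

\begin{proof}
It suffices to consider arbitrary sequences of $\Sigma$ and $\Lambda$. Write $\Psi=\Psi_\Sigma$. The process is a trigonometric polynomial with frequencies in $[-1,1]$, so $E\|G^{(j)}(t)\|^2\le C_0$ for all $j$. Also, $G'(t)$ is independent of $G(t)$ and has covariance $\varrho_h^2\Sigma$.

{\it Upper bound.} Let $\psi$ vanish below $x-2\eps$, equal $1$ above $x$, and be linear in between. The indicator of our event is at most
$$
\psi(\|G(0)\|^2)+2\int_0^\Lambda\psi'(\|G(t)\|^2)\langle G(t),G'(t)\rangle_+dt .
$$
Since $E(\langle G,G'\rangle_+\mid G)\le\varrho_h\|G\|/\sqrt{2\pi}$, the probability is at most
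$$
\Psi(x-2\eps)+\Lambda\varrho_h(x/2\pi)^{1/2}\,\eps^{-1}(\Psi(x-2\eps)-\Psi(x)).
$$
Apply Lemma \ref{tail}(b) and let $\eps\to0$.

{\it Lower bound.} Let $S$ and $S^*$ be the Lebesgue measures of the set where $\|G(t)\|^2>x$ within $[0,\Lambda]$ and $[-\Lambda,\Lambda]$, respectively. Let $P^*$ denote conditioning on $\|G(0)\|^2>x$. By stationarity,
\begin{equation}\label{soj}
P\{S>0\}=\int_0^\Lambda E\big[S^{-1};\|G(t)\|^2>x\big]dt\ge\Lambda\Psi(x)E^*(1/S^*).
\end{equation}
Under $P^*$, the variable $Y_N=(\|G(0)\|^2-x)/2$ converges in law to a standard exponential $Y$, by Lemma \ref{tail}(b). Also $\langle\Sigma G(0),G(0)\rangle/x\to1$ in $P^*$--probability. Indeed, if $\|G(0)\|^2>x$ and $\langle\Sigma G(0),G(0)\rangle<(1-\eps)\|G(0)\|^2$, then $\sum(2\mu_i-\mu_i^2)\mathcal N_i^2>(1+\eps)x$. This has probability $o(\Psi(x))$ by Lemma \ref{tail}(a), since the weights are at most $1$.

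The process $G(t)-r_h(t)G(0)$ is independent of $G(0)$ and equals $tG'(0)+O_P(t^2)$ near zero. Hence, uniformly for $|s|\le T$,
$$
\tfrac12\big(\|G(s/\sqrt x)\|^2-x\big)=Y_N-\tfrac12\varrho^2s^2+s\langle G(0),G'(0)\rangle/\sqrt x+o_{P^*}(1).
$$
This converges in law to $Y-\varrho^2s^2/2+\varrho s\mathcal N$, with $\mathcal N$ standard normal and independent of $Y$. The limiting parabola is positive on an interval of length $2(\mathcal N^2+2Y)^{1/2}/\varrho$.

Next we show that $|t|>T/\sqrt x$ contributes little to $S^*$. With $r=|r_h(t)|$ we have $\|G(0)\|^2+\|G(t)\|^2=(1+r)\|U\|^2+(1-r)\|V\|^2$, where $U$ and $V$ are independent copies of $G(0)$. Suppose that both terms on the left exceed $x$. Then $\|U\|^2>x+\vartheta(x-\|V\|^2)$ with $\vartheta=(1-r)/(1+r)$. If $r\ge1/2$, then $\vartheta\le1/3$, and Lemma \ref{tail}(c) bounds the probability by
$$
C\Psi(x)e^{-3\vartheta x/8}Ee^{5\|V\|^2/24}\le C\Psi(x)e^{-3\vartheta x/8}.
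$$
If $r<1/2$, then $\|U\|^2+\|V\|^2>4x/3$, which has probability at most $C\Psi(x)e^{-cx}$. By \eqref{corr}, the $P^*$--expectation of the part of $\sqrt xS^*$ that comes from $|t|>T/\sqrt x$ is therefore at most $C\int_T^\infty e^{-cs^2}ds+o(1)$.

It follows that $\sqrt xS^*$ converges in law to $2(\mathcal N^2+2Y)^{1/2}/\varrho$. Here $\mathcal N^2+2Y$ is chi--square with three degrees of freedom, so $E(\mathcal N^2+2Y)^{-1/2}=(2/\pi)^{1/2}$. Fatou's lemma and \eqref{soj} complete the proof.
\end{proof}

\subsection{Normal approximation uniformly in the frequency}\label{s3}

Let $\Xi$ be a formal series with iid standard normal coefficients in an orthonormal basis of $\HH$. The map $B\mapsto SBS'$ has Hilbert--Schmidt norm $\|S\|\|S'\|$. So for $S,S'\in\HH$, the series $S\Xi S$ is a Gaussian element of $\HH$, and
\begin{equation}\label{couple}
\nu_2(S\Xi S-S'\Xi S')\le(\|S\|+\|S'\|)\|S-S'\| .
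\end{equation}
We may take $\mathcal Z_\omega=F^{1/2}(\omega)\Xi F^{1/2}(\omega)$.

By Lemma \ref{spec} and \eqref{a5}, $\sigma$ is log--continuous and bounded away from zero, so we may assume that $\sigma\equiv1$. The covariance operators $\Sigma_\omega$ of $A_\omega\mathcal Z_\omega$ then lie in a class $\mathcal S$ and are log--continuous in trace norm. Lemma \ref{tail}(a) gives $b_N/\ell\to2$. We also replace $\kappa$ with $h^{-1}\sum_kK^2(k/h)=\kappa+O(1/h)$, which changes $T_N$ by $o_P(1)$.

Choose $\tau=\tau_N\to\infty$ so slowly that
\begin{equation}\label{beta}
\beta=\tau\ell^{1/2}\quad\text{satisfies}\quad\beta\le\ell\quad\text{and}\quad\beta^3/\sqrt n\to0 .
\end{equation}
Divide $I$ into closed intervals $J_1,\dots,J_{k_N}$ of equal length $\sim\ell^4/h$. Let $x_i$ be the midpoint of $J_i$, and put $A_i=A_{x_i}$. In each $J_i$ take an equally spaced grid that contains the endpoints and has mesh between $1/(2\beta h)$ and $1/(\beta h)$. Let $\G$ be the set of pairs $(i,\omega)$ with $\omega$ in the grid of $J_i$, so that $L\le C\ell$. For a function $Z$ of $\omega$, let $[Z]$ be the array $(A_iZ(\omega))_{(i,\omega)\in\G}$.

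If $Z$ is a trigonometric polynomial of degree at most $h$, Bernstein's inequality shows that linear interpolation on the grid has error at most $\beta^{-2}\sup\|Z\|$. Since norms are convex, on any interval $J\subset J_i$ bounded by grid points,
\begin{equation}\label{grid}
0\le\sup_{\omega\in J}\|A_iZ(\omega)\|-\max_{\omega\in J,\,(i,\omega)\in\G}\|A_iZ(\omega)\|\le C\tau^{-2}\ell^{-1}\sup_\omega\|Z(\omega)\| .
\end{equation}
As $\|A_\omega-A_i\|_\infty=o(1/\ell)$ on $J_i$, we get from \eqref{mdep} and \eqref{grid} that
\begin{equation}\label{TN}
T_N=|[Z_N]|^2+o_P(1).
\end{equation}

For an array $x$ put
$$
\phi(x_g)=(1+\|x_g\|^2)^{1/2},\qquad\phi^*(x)=\max_g\phi(x_g),\qquad s_\beta(x)=\beta^{-1}\log\sum_ge^{\beta\phi(x_g)} .
$$
Since $\sum_ge^{2\beta\phi(x_g)}\le e^{\beta\phi^*(x)}\sum_ge^{\beta\phi(x_g)}$, the maximum is enclosed between two smooth functions:
\begin{equation}\label{sandwich}
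\underline s:=2s_{2\beta}-s_\beta\ \le\ \phi^*\ \le\ s_\beta=:\bar s .
\end{equation}
Let $v_N=(1+b_N)^{1/2}$. A {\it test function} is a function $\Phi(x)=\psi(\sqrt{2\ell}\,(s(x)-v_N))$, where $s\in\{\underline s,\bar s\}$ and $\psi$ is a fixed bounded function with three bounded continuous derivatives. For sequences of random arrays, write $x\approx y$ if $E\Phi(x)-E\Phi(y)\to0$ for all test functions. Both $\underline s$ and $\bar s$ are $3$--Lipschitz for $|\cdot|$, so $|x-y|=o_P(\ell^{-1/2})$ implies $x\approx y$.

Let $p_g^\beta(x)=e^{\beta\phi(x_g)}/\sum_{g'}e^{\beta\phi(x_{g'})}$. Denote derivatives in the direction $y$ by primes. Then
$$
s_\beta'=\langle\phi'\rangle,\qquad s_\beta''=\langle\phi''\rangle+\beta\operatorname{var}(\phi'),\qquad s_\beta'''=\langle\phi'''\rangle+3\beta\operatorname{cov}(\phi',\phi'')+\beta^2\big\langle(\phi'-\langle\phi'\rangle)^3\big\rangle,
$$
where all averages over $g$ are taken with the weights $p^\beta_g$. The $j$th derivative of $\phi(x_g)$ is at most $C\|y_g\|^j$ for $j\le3$. With the probability weights $q_g=(p_g^\beta+p_g^{2\beta})/2$, Jensen's inequality and $\sqrt{2\ell}\le\beta$ now give the first of the bounds
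\begin{equation}\label{third}
|D^3\Phi(x)[y,y,y]|\le C\beta^3\sum_gq_g(x)\|y_g\|^3,\qquad q_g(x+y)\le e^{4\beta|y|}q_g(x).
\end{equation}
The second holds because $\phi$ is $1$--Lipschitz.

Let $m$ be the largest power of $2$ not exceeding $h^{1/50}$. Let $\zeta_i=(\zeta_{i,k})_{0\le k<m}$, $i\in\mathbb Z/N\mathbb Z$, be iid centered Gaussian vectors with the covariance of $(d_k^{X^m})_{0\le k<m}$. Then $Y_t=\sum_{k<m}\zeta_{t-k,k}$ is an $N$--periodic stationary Gaussian sequence, and $EY_{t+k}\otimes Y_t=\gamma_k^m$ for $|k|\le N/2$. Define
$$
Q^\circ(\omega)=\sum_{t=1}^N\sum_{|k|\le h}K(k/h)e^{-\ii k\omega}Y_{t+k}\otimes Y_t,\qquad Z^\circ=(\kappa Nh)^{-1/2}(Q^\circ-EQ^\circ).
$$

\begin{lemma}\label{time}
$[Z_N]\approx[Z^\circ]$.
\end{lemma}

\begin{proof}
By \eqref{mdep} we may start from $[Z^{X^m}]$. Let $M=\lfloor h^{1/8}\rfloor$. In $\{1,\dots,N\}$ place $\lfloor N/(M+m)\rfloor$ consecutive blocks of length $M$, each followed by a gap of length $m$. Let $V$ stand for either $X^m$ or $Y$. The restrictions of $V$ to the blocks are independent and centered, and their covariances are the same for the two choices of $V$. Let $\mathcal P$ be the set of pairs $(t,s)$ with $|t-s|\le h$ that do not lie in two different blocks. Then $\#\mathcal P\le CNh(m/M+M/h)$.

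{\it Removing $\mathcal P$.} The $V_t$ have bounded fourth moments and are functions of independent variables. Each $V_t$ involves $m$ of these variables, and each variable enters at most $m$ of the $V_t$. Let $n_t=\#\{s:(t,s)\in\mathcal P\}$, and consider the array $R_t=\sum_{s:(t,s)\in\mathcal P}\overline{a_{ts}}\,V_s$ over the grid. Lemma \ref{basic}(a) gives $\nu_4(|R_t|)\le Cm(\ell n_t)^{1/2}$.

Replacing the $i$th variable changes $T=\sum_{\mathcal P}a_{ts}V_t\otimes V_s$ by at most $\sum_t\|V_t-V_t^{(i)}\|(|R_t|+|R_t^{(i)}|)$, where only $m$ values of $t$ contribute. So $v_2^2\le Cm^4\ell\,\#\mathcal P$, and by Lemma \ref{basic}(a),
$$
(Nh)^{-1/2}\nu_2(|T-ET|)\le Cm^2\ell\,(m/M+M/h)^{1/2}\le C\ell h^{1/20-1/16}=o(\ell^{-1/2}).
$$
Thus we may keep only the pairs that lie in different blocks.

{\it Replacing the blocks.} The remaining form has mean zero and is affine in each block. Replace the blocks of $X^m$ with those of $Y$ one at a time. The part of the array that depends on the current block $B$ is
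$$
y=(\kappa Nh)^{-1/2}\Big[\sum_{t\in B}(V_t\otimes R_t'+R_t'\otimes V_t)\Big].
$$
Here $R_t'$ is the sum of $\overline{a_{ts}}\,V_s$ over the other blocks, and so it is independent of the current block. Lemma \ref{basic}(a), with the blocks as variables, gives $\nu_4(|R_t'|)\le C(\ell hM)^{1/2}$. Hence $E|y|^3\le CM^{9/2}\ell^{3/2}N^{-3/2}$.

Given the other blocks, the first two Taylor terms of $\Phi$ have the same expectation before and after the replacement. By \eqref{third}, the $N/M$ or fewer replacements change $E\Phi$ by at most
$$
C\beta^3\ell^{3/2}M^{7/2}N^{-1/2}\le C\ell^{9/2}h^{-1/16}\to0 .
$$
Restoring $\mathcal P$, we obtain $[Z^{X^m}]\approx[Z^Y]$.

{\it Closing the circle.} We have $Q^\circ-Q^{Y,Y}=\mathcal B+\mathcal B^*$, where
\begin{equation}\label{wrap}
\mathcal B(\omega)=\sum_{t=N+1}^{N+h}\ \sum_{s=N-h+1}^Na_{ts}(\omega)Y_t\otimes Y_s .
\end{equation}
As in \eqref{fourier}, $\sup\|\mathcal B\|$ is at most $C$ times the product of the suprema of two Gaussian sums $\sum Y_te^{-\ii t\omega}$ with $h$ terms each. These sums have second moments at most $h\sum_k\|\gamma_k^m\|_1\le Ch$, so $E\sup\|\mathcal B\|\le Ch\ell$ by Lemma \ref{basic}(d). Hence $E\sup\|Z^\circ-Z^Y\|\le C\ell/\sqrt n=o(\ell^{-1/2})$.
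\end{proof}

Let $\omega_j=2\pi j/N$ and $\xi_j=N^{-1/2}\sum_{t=1}^NY_te^{-\ii t\omega_j}$. The $\xi_j$, $0\le j\le N/2$, are independent, and $\xi_{-j}=\bar\xi_j$. For $0<j<N/2$ they are circular complex Gaussian with covariance $F_m(\omega_j)$. Fourier inversion gives
\begin{equation}\label{wish}
Z^\circ(\omega)=\sum_{j\bmod N}w_j(\omega)V_j,\qquad V_j=\xi_j\otimes\xi_j-F_m(\omega_j),
\end{equation}
with the real weights $w_j(\omega)=(\kappa Nh)^{-1/2}\sum_kK(k/h)e^{-\ii k(\omega-\omega_j)}$. Orthogonality and the trivial bound yield the first two of the relations
\begin{equation}\label{weights}
\sum_jw_j(\omega)w_j(\omega')=r_h(h(\omega-\omega')),\qquad|w_j(\omega)|\le\frac C{\sqrt n},\qquad\sum_{|\omega_j-\omega|\ge u/h}w_j^2(\omega)\le\frac Cu ,
\end{equation}
where $u\ge1$ and distances are taken modulo $2\pi$. The third follows from $|w_j(\omega)|\le C(Nh)^{-1/2}/|\omega-\omega_j|$, which is obtained by summation by parts.

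Let $V_j'$, $0\le j\le N/2$, be independent centered Gaussian elements of $\HH$ with the covariances of the $V_j$, and put $V_{-j}'=\overline{V_j'}$. For $0<j<N/2$ we have $\operatorname{var}\langle B\xi_j,\xi_j\rangle=\tr(BF_m(\omega_j))^2$, the trace of the square. So we can take $V_j'=F_m^{1/2}(\omega_j)\Xi_jF_m^{1/2}(\omega_j)$ with independent copies $\Xi_j$ of $\Xi$. Define $G(\omega)=\sum_jw_j(\omega)V_j'$.

\begin{lemma}\label{freq}
$[Z^\circ]\approx[G]$.
\end{lemma}

\begin{proof}
Combining the terms $j$ and $-j$, write $[Z^\circ]=\sum U_j$ and $[G]=\sum U_j'$ with $0\le j\le N/2$. We take all these arrays to be independent. The arrays $U_j$ and $U_j'$ are centered and have the same covariance. Their $g$th entries are bounded by $C\bar w_j(g)\rho_j$, where $\bar w_j=|w_j|+|w_{-j}|$ and $\rho_j=\|V_j\|+\|V_j'\|$. Since $\tr F_m\le C$, we have $Ee^{c\rho_j}\le C$.

Let $S_t$ be the sum in which, independently for each $j$, we use $U_j$ with probability $t$ and $U_j'$ otherwise. Let $S_t^j$ be this sum without its $j$th term. Then
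$$
\frac d{dt}E\Phi(S_t)=\sum_jE\big[\Phi(S_t^j+U_j)-\Phi(S_t^j+U_j')\big].
$$
The Taylor terms of order at most two cancel. By \eqref{third} and \eqref{weights}, the modulus of the $j$th summand is at most
$$
C\beta^3\sum_g\bar w_j^3(g)\,Eq_g(S_t^j)\,E\big(\rho_j^3e^{C\beta\rho_j/\sqrt n}\big).
$$
The last factor is bounded, because $\beta/\sqrt n\to0$. Likewise $Eq_g(S_t)\ge Eq_g(S_t^j)\,Ee^{-C\beta\rho_j/\sqrt n}\ge Eq_g(S_t^j)/2$. Since $\sum_j\bar w_j^3(g)\le C/\sqrt n$ and $\sum_gq_g=1$, the derivative is $O(\beta^3/\sqrt n)$ uniformly in $t$. This tends to zero by \eqref{beta}.
\end{proof}

\begin{lemma}\label{gauss}
For $s=\underline s$ and for $s=\bar s$, the variable $\sqrt{2\ell}\,(s([G])-v_N)$ converges in law to the Gumbel distribution $\exp(-e^{-y})$.
\end{lemma}

\begin{proof}
{\it Local stationary approximation.} Let $1<i<k_N$. Obtain $J_i^\circ$ from $J_i$ by removing at each end a piece that ends at a grid point and has length between $\ell^3/h$ and $2\ell^3/h$. Define
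$$
G_i(\omega)=\sum_{j\bmod N}w_j(\omega)F^{1/2}(x_i)\,\Xi_j^i\,F^{1/2}(x_i),
$$
where $\Xi_j^i=\Xi_j$ if $\omega_j$ is an interior point of $J_i$, and all the other $\Xi_j^i$ are new independent copies of $\Xi$. Define $\tilde G_i$ in the same way, except that $\Xi_j^i=\Xi_j$ for all $0<j<N/2$. The processes $G_i$ are independent. By \eqref{weights}, both $A_iG_i(t/h)$ and $A_i\tilde G_i(t/h)$ have covariance $r_h(t-s)\Sigma_{x_i}$.

Let $G^\sharp$ be the array with entries $A_iG_i(\omega)$ on $J_i^\circ$ and $A_i\tilde G_i(\omega)$ on $J_i\setminus J_i^\circ$, and with the entries of $[G]$ on $J_1$ and $J_{k_N}$. Compare an entry of $G^\sharp$ with that of $[G]$. The terms with $|\omega_j-\omega|<\ell^3/h$ use the same $\Xi_j$, and their sums differ by $o(1/\ell)$ in $\nu_2$, by Lemma \ref{spec} and \eqref{couple}. The other terms contribute $O(\ell^{-3/2})$ by \eqref{weights}. These bounds are uniform, so Lemma \ref{basic}(d) gives $|[G]-G^\sharp|=o_P(\ell^{-1/2})$. It suffices to treat $G^\sharp$.

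{\it The maximum.} Let $x=b_N+2y$ and $p_i=\varrho h|J_i|(\ell/\pi)^{1/2}\Psi_{x_i}(x)$. By Lemma \ref{tail}(a), $\max_ip_i\to0$. By Lemma \ref{tail}(b),(d) and \eqref{bN}, $\sum_ip_i\to e^{-y}$. Lemma \ref{exc} and independence now give
$$
P\Big\{\max_{1<i<k_N}\sup_{J_i^\circ}\|A_iG_i\|^2\le x\Big\}=\prod_{1<i<k_N}\big(1-(1+o(1))p_i\big)\to\exp(-e^{-y}).
$$
Since $\max_i\sup_\omega\|G_i\|=O_P(\ell^{1/2})$ by Lemma \ref{basic}(d), inequality \eqref{grid} lets us replace the suprema with maxima over the grid.

By Lemma \ref{exc}, the probability that some $\|A_i\tilde G_i\|^2$ exceeds $x$ on $J_i\setminus J_i^\circ$ is at most $C\ell^{-1}\sum p_i\to0$. The intervals $J_1$ and $J_{k_N}$ contain $O(\ell^5)$ grid points, so the corresponding entries have maximum $O_P((\log\ell)^{1/2})$. Thus $(|G^\sharp|^2-b_N)/2$ has the Gumbel limit. Equivalently, $\sqrt{2\ell}\,(\phi^*(G^\sharp)-v_N)$ has this limit.

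{\it The smoothing error.} Fix $T>0$, and put $x=b_N-2T$ and $v=(1+x)^{1/2}$. If $\|G^\sharp_g\|^2=x-z$ with $z\ge0$, then $\beta(\phi(G_g^\sharp)-v)\le-\beta z/(2v)\le-z$. So on the event $\{|G^\sharp|^2>x\}$,
$$
e^{\beta(\bar s(G^\sharp)-\phi^*(G^\sharp))}\le\sum_g\min\big(1,e^{\|G_g^\sharp\|^2-x}\big).
$$
The terms from $J_1$ and $J_{k_N}$ add up to $o_P(1)$. By Lemma \ref{tail}(c), a term from any other $J_i$ has expectation $\int_0^\infty e^{-z}\Psi_{x_i}(x-z)dz\le C\Psi_{x_i}(x)$. The sum of these expectations is at most $C\beta h\sum_i|J_i|\Psi_{x_i}(x)\le Ce^T\tau$.

The probability of the event $\{|G^\sharp|^2>x\}$ tends to $1-\exp(-e^{T})$, and $T$ is arbitrary. Hence
$$
\bar s(G^\sharp)-\phi^*(G^\sharp)=O_P(\beta^{-1}\log\tau)=o_P(\ell^{-1/2}).
$$
Since $s_{2\beta}\ge\phi^*$, we also have $0\le\phi^*-\underline s\le\bar s-\phi^*$. This proves the lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{th1}--\ref{th3}}\label{s4}

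\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{time}--\ref{gauss}, the variable $\sqrt{2\ell}\,(s([Z_N])-v_N)$ has the Gumbel limit for both $s=\underline s$ and $s=\bar s$. By \eqref{sandwich}, the same is true for $s=\phi^*$. Since $\phi^*([Z_N])^2=1+|[Z_N]|^2$ and $v_N\sim\sqrt{2\ell}$, the result follows from \eqref{TN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By continuity, $\sup_I\mu_{d+1}<1$. Let $\chi$ be chi--square with $d$ degrees of freedom, and let $R=\sum_{i>d}\mu_i(\omega)\mathcal N_i^2$ be independent of $\chi$. The ratio $P\{\chi>x-z\}/P\{\chi>x\}$ tends to $e^{z/2}$ as $x\to\infty$, and it is at most $C_\eps e^{(1/2+\eps)z}$ for $z\ge0$. So $\Psi_\omega(x)/P\{\chi>x\}$ is uniformly bounded and tends to $Ee^{R/2}=\prod_{i>d}(1-\mu_i(\omega))^{-1/2}$. Insert this and $P\{\chi>x\}\sim(x/2)^{d/2-1}e^{-x/2}/\Gamma(d/2)$ into \eqref{bN}.
\end{proof}

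\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{mdep}, \eqref{a4} and Lemma \ref{spec}, $\sup\|\hat F_N-F\|=o_P(1/\ell)$. We show that also $\sup\|\hat F_N-F\|_1=o_P(1)$. Let $\Pi$ be an orthogonal projection of finite rank $k$ on $H$, and let $\Pi^\perp$ be its complement. Then
$$
\|\hat F_N-F\|_1\le k^{1/2}\|\hat F_N-F\|+2\|\Pi^\perp\hat F_N\|_1+2\|\Pi^\perp F\|_1 .
$$
By Lemma \ref{quad}, \eqref{mean} and the proof of Lemma \ref{spec}, the supremum of the last two terms has expectation at most $C\Theta(\Pi^\perp X)+o(1)$. As $\Pi$ increases to the identity, $\Theta(\Pi^\perp X)\to0$ by dominated convergence in the dyadic decomposition of $X$. This proves the claim.

Because $F\ge0$, we have $\|\hat F_N^+-F\|\le\|\hat F_N-F\|$ and $\|\hat F_N^+-F\|_1\le2\|\hat F_N-F\|_1$. The map from $F$ to the operator $B\mapsto FBF$ is locally Lipschitz both in the operator norms and in the trace norms. Hence, uniformly on $I$, $\hat\sigma/\sigma-1=o_P(1/\ell)$, and the estimated normalized covariance operators satisfy
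$$
\|\hat\Sigma_\omega-\Sigma_\omega\|_\infty=o_P(1/\ell),\qquad\|\hat\Sigma_\omega-\Sigma_\omega\|_1=o_P(1).
$$
By Lemma \ref{tail}(b),(d), the estimated left side of \eqref{bN}, evaluated at $b_N\pm2\eps$, tends to $e^{\mp\eps}$ in probability. By monotonicity, $\hat b_N-b_N\to0$ in probability. By \eqref{mdep}, replacing $A$ and $\sigma$ with their estimators changes $T_N$ by $o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) The sample variance equals $\hat\gamma_0=\pi^{-1}\int_0^\pi\hat F_N(\omega)d\omega$. So \eqref{gumbel} implies $N^{1/2}(\hat\gamma_0-E\hat\gamma_0)=O_P((h\ell)^{1/2})$. The left side does not involve $h$, and $h$ may grow arbitrarily slowly, so the left side is tight. Hence $N^{-1/2}\sum_{t\le N}(X_t^2-EX_0^2)$ is tight. By the converse to the central limit theorem (Ledoux and Talagrand (1991), Section 10.1), this forces $EX_0^4<\infty$.

(ii) Here $n\asymp\ell^a$ and $b_N=2\ell+O(1)$. Relations \eqref{mean} and \eqref{wrap}--\eqref{weights} do not use \eqref{a4}, and we apply them with $Y$ equal to the periodic extension of $X_1,\dots,X_N$. For this kernel $w_j\ge0$. The $|\xi_j|^2$, $0<j<N/2$, are iid standard exponential. Let $\eta_i$ be the part of the sum \eqref{wish} for $Z^\circ(x_i)$ in which $\omega_j$ is interior to $J_i$. The $\eta_i$ are independent. By \eqref{weights}, they have variances $\varsigma_i^2=1-O(\ell^{-4})$, and $Z^\circ(x_i)-\eta_i$ has subexponential norm $O(\ell^{-2})$. Therefore $\max_i|Z^\circ(x_i)-\eta_i|=O_P(1/\ell)$.

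We have $w_j(x_i)\ge cn^{-1/2}$ for $|\omega_j-x_i|\le1/h$. Hence the cumulant generating function of $\eta_i$ satisfies
$$
\mathcal K(s)=\sum_j\big(-\log(1-sw_j)-sw_j\big)\ge\varsigma_i^2s^2/2+cs^3/\sqrt n,\qquad0<s=o(\sqrt n).
$$
Let $v=\sqrt{2\ell}+\eps\ell/\sqrt n$, and let $s\sim v$ solve $\mathcal K'(s)=v$. Under the law tilted by $e^{s\eta_i}$, the variable $\eta_i$ has mean $v$ and variance $1+o(1)$. The Berry--Esseen theorem, whose error here is $O(n^{-1/2})=o(1/s)$, gives the event $\{0\le\eta_i-v\le1/s\}$ tilted probability at least $c/s$. So, for small enough $\eps>0$,
$$
P\{\eta_i\ge v\}\ge\frac cs\,e^{\mathcal K(s)-sv}\ge\frac cs\exp\Big(-\frac{v^2}{2\varsigma_i^2}+\frac{cs^3}{\sqrt n}\Big)\ge h^{-1}\exp(c'\ell^{(3-a)/2}).
$$
As $k_N\asymp h/\ell^4$, we get $P\{\max_i\eta_i\ge v\}\to1$.

Let $x^*$ be the midpoint at which this maximum is attained. It is a function of the $|\xi_j|$, and so it is invariant under cyclic shifts of the sample. Let $\mathcal B_r$ be \eqref{wrap} computed after a cyclic shift by $2hr$, for $1\le r\le n'=\lfloor n/2\rfloor$. The $\mathcal B_r$ are iid, and each $\mathcal B_r(\omega)$ is a centered Gaussian quadratic form with subexponential norm $O(h)$. By shift invariance and the exponential Bernstein inequality,
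$$
E|\mathcal B(x^*)|=\frac1{n'}\sum_rE|\mathcal B_r(x^*)|\le E\max_i\frac1{n'}\sum_r|\mathcal B_r(x_i)|\le Ch(1+\ell/n')\le Ch .
$$
Together with \eqref{mean}, this gives $Z_N(x^*)=Z^\circ(x^*)+O_P((\ell/n)^{1/2})$. Hence, with probability tending to one, $Z_N(x^*)\ge\sqrt{2\ell}+\eps\ell/(2\sqrt n)$, and so $T_N-2\ell\ge c\ell^{(3-a)/2}\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}\label{s5}

Put $\Delta=\hat F_N-F$. By \eqref{mdep} and \eqref{bias}, $\sup_I\|\Delta\|=O_P((\ell/n)^{1/2})$. By continuity, the gaps in \eqref{gap} are bounded away from zero. So with probability tending to one, $\hat F_N$ and $\hat F_N^+$ have the same $p$ leading eigenelements on $I$. Let $S_k$ be the inverse of $\lambda_k-F$ on the kernel of $\Pi_k$, extended by zero. Expanding the resolvent in the contour integral for $\hat\Pi_k$ (Kato (1995), Chapter II), we obtain, uniformly on $I$ and for $k\le p$,
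$$
\hat\lambda_k-\lambda_k=\tr(\Pi_k\Delta)+O(\|\Delta\|^2),\qquad\hat\Pi_k-\Pi_k=S_k\Delta\Pi_k+\Pi_k\Delta S_k+O(\|\Delta\|^2).
$$
The remainders are negligible, because $\sqrt n\,\sup_I\|\Delta\|^2=O_P(\ell/\sqrt n)=o_P(\ell^{-1/2})$ by \eqref{a4}. By the contour integral representations, $\lambda_k$, $\Pi_k$ and $S_k$ are locally Lipschitz functions of $F$. They are therefore log--continuous in $\omega$, and their estimators have uniform error $o_P(1/\ell)$.

In an eigenbasis of $F(\omega)$, the entries of $\mathcal Z_\omega$ on and above the diagonal are independent. The $k$th diagonal entry is normal with variance $\lambda_k^2$, and the entry $(j,k)$, $j<k$, is circular complex normal with second absolute moment $\lambda_j\lambda_k$.

For (i), take $A_\omega B=(\tr(\Pi_kB)/\lambda_k)_{k\le p}$. Then $A_\omega\mathcal Z_\omega$ is standard normal in $\mathbb R^p$, and Theorem \ref{th1} and Corollary \ref{cor} apply with $d=p$.

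For (ii), take $A_\omega B=S_kB\Pi_k+\Pi_kBS_k$. The covariance operator of $A_\omega\mathcal Z_\omega$ has the eigenvalues $\mu_{kj}$, $j\ne k$, each taken twice. The assertion follows from Theorems \ref{th1} and \ref{th2}. \qed

\end{document}
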